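# A Poincaré–Birkhoff–Witt theorem for highest weight categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every split quasi-hereditary algebra is Morita equivalent to an algebra with a triangular (Reedy) decomposition. The theorem holds over any commutative ring and for infinite upper finite posets, and it is compatible with anti-involutions. Over a field, explicit inequalities determine which Morita representatives have such a decomposition with homological factors. We also show that the change of algebra is necessary in the motivating examples. In particular, the basic algebra of the principal block of category $\mathcal O$ has an exact Borel subalgebra only when all simple factors of the Lie algebra have rank at most two.

## 1. Introduction

Let $R=\bigoplus_{\kappa,\lambda\in\Lambda}e_\kappa Re_\lambda$ be a $k$-algebra with orthogonal idempotents indexed by a poset $\Lambda$, and put $S=\bigoplus ke_\lambda$. A **Reedy decomposition** of $R$ is a pair of subalgebras $B,C\supseteq S$ such that:

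- $e_\lambda Be_\lambda=e_\lambda Ce_\lambda=ke_\lambda$;
- $e_\lambda Be_\kappa=e_\kappa Ce_\lambda=0$ unless $\kappa\le\lambda$;
- multiplication $C\otimes_SB\to R$ is bijective.

This is the analogue of $U(\mathfrak g)=U(\mathfrak b^-)\otimes_{U(\mathfrak h)}U(\mathfrak b^+)$.

A finite-dimensional algebra with a Reedy decomposition is quasi-hereditary, and $B\subseteq R$ and $C^{\rm op}\subseteq R^{\rm op}$ are **exact Borel subalgebras** in the sense of König [K1]; see [DS, CDK]. This means that they are directed, that induction is exact, and that induction sends the simple modules bijectively to the standard modules $\Delta_\lambda$.

An exact Borel subalgebra is **homological** if induction is surjective on $\operatorname{Ext}^1$ and bijective on $\operatorname{Ext}^{\ge2}$. It is **regular** if, in addition, induction is bijective on $\operatorname{Ext}^1$ between simple modules [BKK].

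### Previous results

Some quasi-hereditary algebras have no exact Borel subalgebra [K1, Example 2.3]. The best general existence theorem is due to Koenig, Külshammer and Ovsienko [KKO]: over an algebraically closed field, every quasi-hereditary algebra is Morita equivalent to one with an exact Borel subalgebra. Their proof uses $A_\infty$-algebras and bocses. The subalgebra can be taken regular [BKK], and Conde [C] determined the algebras that have a regular one. This gives half of a triangular decomposition. Applied to $A$ and to $A^{\rm op}$, the construction in general produces different Morita representatives.

Full decompositions were known for special classes. Rodriguez Rasmussen [RR] constructed them for all quasi-hereditary monomial algebras. Further examples are in [CDK], and recent ones are matroidal Schur algebras [M] and interval endomorphism algebras [A]. For general highest weight categories, Kleshchev–Muth [KM] and Brundan–Stroppel [BS] obtained triangular *bases*, whose two halves need not span subalgebras.

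### New results

A poset is **upper finite** if every set $\{\mu:\mu\ge\lambda\}$ is finite. Section 2 defines *highest weight algebras* over such posets. Up to Morita equivalence, these include the split quasi-hereditary algebras over fields and over commutative rings [Ro], and the algebras of the upper finite highest weight categories of [BS].

**Theorem A.** *Let $k$ be a commutative ring, $\Lambda$ an upper finite poset, and $A=\bigoplus e_\kappa Ae_\lambda$ a highest weight algebra. There are projective modules*
$$Q_\lambda=Ae_\lambda\oplus\bigoplus_{\mu>\lambda}(Ae_\mu)^{m_{\lambda\mu}},\qquad m_{\lambda\mu}\in\mathbb N,$$
*such that the Morita equivalent algebra $\bigoplus_{\kappa,\lambda}\operatorname{Hom}_A(Q_\kappa,Q_\lambda)$ has a Reedy decomposition $C\otimes_SB$ in which both $B$ and $C^{\rm op}$ are homological. The Morita equivalence preserves standard modules.*

*If $A$ has a $k$-linear anti-involution fixing every $e_\lambda$, one can arrange that the induced anti-involution exchanges $B$ and $C$.*

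**Corollary.**

1. *A finite-dimensional algebra over any field is Morita equivalent to a Reedy algebra if and only if it is split and quasi-hereditary.*
2. *Every upper finite highest weight category is the category of locally finite-dimensional modules over a Hom-finite linear Reedy category.*
3. *The integral Schur algebra $S_{\mathbb Z}(n,r)$ is Morita equivalent to a $\mathbb Z$-algebra with a Reedy decomposition whose halves are exchanged by an anti-involution. By base change, this one decomposition serves in every characteristic.*

Now let $k$ be a field and $\Lambda$ finite. Write $\Delta^\lambda$ for the right standard modules, and define unitriangular matrices by
$$D_{\kappa\nu}=\dim e_\kappa\Delta_\nu,\qquad D'_{\kappa\nu}=\dim\Delta^\nu e_\kappa,$$
$$H_{\kappa\nu}=\dim\operatorname{Hom}(\Delta_\kappa,\Delta_\nu),\qquad H'_{\kappa\nu}=\dim\operatorname{Hom}(\Delta^\kappa,\Delta^\nu).$$

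**Theorem B.** *A highest weight algebra $A$ has a homological Borel subalgebra with respect to the idempotents $e_\lambda$ if and only if, entrywise,*
$$(D')^{-1}(D-I)\ \ge\ H-I .$$
*Such a subalgebra is regular if and only if equality holds. The algebra $A$ has a Reedy decomposition with both halves homological if and only if, in addition, $D^{-1}(D'-I)\ge H'-I$.*

The equality case corresponds to Conde's criterion [C]. Example 5.1 shows that "homological" cannot be replaced by "regular" in Theorem A.

For monomial algebras the basic algebra already has a Reedy decomposition [RR]. In Lie theory this fails.

**Theorem C.**

1. *Let $\mathfrak g$ be a complex semisimple Lie algebra. The basic algebra of the principal block of $\mathcal O(\mathfrak g)$ has an exact Borel subalgebra if and only if every simple factor of $\mathfrak g$ has rank at most $2$.*
2. *Over an algebraically closed field of characteristic $p\ge3$, the basic algebra of $S(n,r)$ has no exact Borel subalgebra when $n\ge2$ and $r\ge2p(p-1)$ is even.*

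Existence of exact Borel subalgebras for blocks of $\mathcal O$ is asserted in [K1] and quoted as known in [KKO, §1]. Theorem C shows that this cannot hold for the basic algebras of the blocks, already for $\mathfrak{sl}_4$.

An exact Borel subalgebra is *strong* if it contains a maximal semisimple subalgebra of the ambient algebra. Cutting by an idempotent then gives an exact Borel subalgebra of the basic algebra. So in the negative cases of Theorem C, no Morita representative has a strong one. We do not decide whether the non-basic algebra $S(n,r)$ itself always has an exact Borel subalgebra.

The proofs of Theorems A and B do not use [KKO], $A_\infty$-structures or bocses. We add one weight at a time, in the spirit of the recursive description of Reedy algebras in [CDK]. The main new step is Lemma 3.3: a homological Borel subalgebra extends over a new weight once *any sufficiently large* sum of higher projectives is added. Both halves can therefore be extended at once.

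## 2. Highest weight algebras

Let $k$ be a commutative ring and $\Lambda$ an upper finite poset. A **lattice** is a finitely generated projective $k$-module. Unadorned tensor products are over $k$.

Let $A=\bigoplus e_\kappa Ae_\lambda$ be a $k$-algebra with orthogonal, not necessarily primitive, idempotents $e_\lambda$. Modules satisfy $M=\bigoplus e_\lambda M$, and the *weights* of $M$ are the $\lambda$ with $e_\lambda M\neq0$. For an upper set $\Gamma\subseteq\Lambda$, let $J_\Gamma$ be the ideal generated by the $e_\mu$ with $\mu\in\Gamma$. Put
$$\Delta_\lambda=Ae_\lambda/J_{>\lambda}e_\lambda,\qquad \Delta^\lambda=e_\lambda A/e_\lambda J_{>\lambda}.$$

**Definition 2.1.** $A$ is a **highest weight algebra** if the following hold.

- **(Q1)** The $k$-modules $e_\kappa\Delta_\lambda$ and $\Delta^\lambda e_\kappa$ are lattices. They vanish unless $\kappa\le\lambda$, and for $\kappa=\lambda$ they are free with basis $e_\lambda$.
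- **(Q2)** For every finite upper set $\Gamma$ and minimal $\lambda\in\Gamma$, multiplication $\Delta_\lambda\otimes\Delta^\lambda\to J_\Gamma/J_{\Gamma\setminus\lambda}$ is bijective.

These conditions pass to $A^{\rm op}$ and, for any upper set $\Gamma$, to $A_\Gamma=\bigoplus_{\kappa,\mu\in\Gamma}e_\kappa Ae_\mu$. A module is **$\Delta$-filtered** if it has a finite filtration with sections $\Delta_\mu\otimes U$, where each $U$ is a lattice.

### Comparison with the usual definitions

In each setting mentioned in the introduction, one has projectives $P_\lambda\twoheadrightarrow\Delta_\lambda$ whose kernels are finitely filtered by modules $\Delta_\mu\otimes U$ with $\mu>\lambda$. Moreover $\operatorname{Hom}(P_\kappa,\Delta_\lambda)$ is a lattice, vanishes unless $\kappa\le\lambda$, and is $k$ for $\kappa=\lambda$.

Take $A=\bigoplus\operatorname{Hom}(P_\kappa,P_\lambda)$. In algebras of this form we compose maps from left to right. Since $\operatorname{Ext}^1(\Delta_\lambda,\Delta_\mu)=0$ unless $\lambda<\mu$, the sections of $Ae_\kappa$ with labels in an upper set $\Gamma$ can be moved to the bottom of the filtration. There they form $J_\Gamma e_\kappa$. Hence
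$$J_\Gamma e_\kappa/J_{\Gamma\setminus\lambda}e_\kappa\cong\Delta_\lambda\otimes U$$
for a lattice $U$. Multiplication by $e_\lambda$ kills every $\Delta_\mu$ with $\mu\not\ge\lambda$, so it identifies $U$ with $\Delta^\lambda e_\kappa$. This gives (Q1) and (Q2).

### Changing the projectives

Call a family $(Q_\lambda)$ of $A$-modules **admissible** if, for each $\lambda$,
$$Q_\lambda\oplus P\cong Ae_\lambda\oplus P'$$
for some finite direct sums $P,P'$ of modules $Ae_\mu$ with $\mu>\lambda$.

By induction, for each upper set $\Gamma$ the families $(Q_\mu)_{\mu\in\Gamma}$ and $(Ae_\mu)_{\mu\in\Gamma}$ have the same closure under finite sums and summands. So they generate the same ideal of the category of finitely generated projectives. Modulo the ideal belonging to $\{\mu>\lambda\}$, the objects $Q_\lambda$ and $Ae_\lambda$ are isomorphic.

It follows that $\bigoplus\operatorname{Hom}_A(Q_\kappa,Q_\lambda)$ is Morita equivalent to $A$, with standard modules $\bigoplus_\kappa\operatorname{Hom}_A(Q_\kappa,\Delta_\lambda)$ and $\bigoplus_\kappa\Delta^\lambda\otimes_AQ_\kappa$. It satisfies (Q1) and (Q2) by additivity.

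### Borel subalgebras

The next definition follows König's characterisation [K1, Theorem A].

**Definition 2.2.** A **Borel subalgebra** of a highest weight algebra $A$, with respect to the $e_\lambda$, is a subalgebra $B\supseteq S$ such that $e_\lambda B\to\Delta^\lambda$ is bijective for every $\lambda$.

By (Q1), $e_\lambda Be_\lambda=ke_\lambda$, and $e_\mu Be_\lambda=0$ unless $\mu\ge\lambda$. Define the $B$-modules
$$N_\lambda=\bigoplus_{\mu>\lambda}e_\mu Be_\lambda,\qquad k_\lambda=Be_\lambda/N_\lambda,$$
and write $\operatorname{Ind}=A\otimes_B-$.

**Lemma 2.3.**

1. *Let $B,C\subseteq A$ be $S$-subbimodules containing $S$ such that all the maps $e_\lambda B\to\Delta^\lambda$ and $Ce_\lambda\to\Delta_\lambda$ are bijective. Then $C\otimes_SB\to A$ is bijective.*
2. *If $B$ is a Borel subalgebra, then $\operatorname{Ind}$ is exact, $M\to\operatorname{Ind}M$ is injective for all $M$, and $\operatorname{Ind}k_\lambda=\Delta_\lambda$.*

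*Proof.* (1) By (Q2) and induction on $|\Gamma|$, the map $\bigoplus_{\mu\in\Gamma}Ce_\mu\otimes e_\mu B\to J_\Gamma$ is bijective for each finite upper set $\Gamma$. Take the union over $\Gamma$.

(2) Since the $e_\kappa\Delta_\lambda$ are lattices, a subbimodule $C$ as in (1) exists. Then $\operatorname{Ind}M=\bigoplus_\mu Ce_\mu\otimes e_\mu M$, which gives the first two claims. The natural surjection $\operatorname{Ind}k_\lambda\to\Delta_\lambda$ is bijective because $Ce_\lambda$ maps bijectively to both modules. ∎

In particular, Borel subalgebras of $A$ and of $A^{\rm op}$ for the same idempotents form a Reedy decomposition.

A **$B$-lattice** is a $B$-module that is a lattice over $k$. A **$B$-form** of an $A$-module $X$ is a $B$-lattice $N\subseteq X$ such that $\operatorname{Ind}N\to X$ is bijective.

**Lemma 2.4.** *Suppose that $\Lambda$ has a least element $\lambda$. Put $R=A_{>\lambda}$ and $X=\bigoplus_{\mu>\lambda}e_\mu Ae_\lambda$. Then $X$ is a $\Delta$-filtered $R$-module. If $B$ is a Borel subalgebra of $R$ and $N$ is a $B$-form of $X$, then $B\oplus N\oplus ke_\lambda$ is a Borel subalgebra of $A$.*

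*Proof.* The first claim follows from (Q2). The stated sum is a subalgebra because $BN\subseteq N$. For $\mu>\lambda$, let $\Delta^\mu_R$ be the right standard module of $R$. Then
$$\Delta^\mu e_\lambda=\Delta^\mu_R\otimes_RX=\Delta^\mu_R\otimes_BN=e_\mu B\otimes_BN=e_\mu N,$$
which is the required bijectivity. ∎

## 3. Homological Borel subalgebras

Let $B$ be a Borel subalgebra of a highest weight algebra $R$. By Lemma 2.3,
$$\Theta M=(\operatorname{Ind}M)/M$$
is an exact functor on $B$-modules. Put $\bar\Delta_\nu=\Theta k_\nu=\Delta_\nu/ke_\nu$, and consider the following condition.

> **(H$_\lambda$)** For every $\nu$, each $B$-homomorphism $N_\lambda\to\bar\Delta_\nu$ is induced by right multiplication by an element of $e_\lambda Re_\nu$.

Equivalently, $\operatorname{Ext}^1_B(k_\lambda,\bar\Delta_\nu)=0$ for all $\nu$. The condition is vacuous unless $\nu>\lambda$, so **it involves only $R_{\ge\lambda}$ and $B_{\ge\lambda}$**. For Borel subalgebras arising from directed bocses, injectivity of $\Theta M$ is known [C, §3]. Here this property serves as the induction hypothesis.

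In the three lemmas below, assume (H$_\lambda$) for all $\lambda$.

**Lemma 3.1.** *For $B$-lattices $N,M$, we have $\operatorname{Ext}^i_B(N,\Theta M)=0$ for all $i\ge1$, and $\operatorname{Hom}_B(N,\Theta M)$ is a lattice.*

*Proof.* A $B$-lattice has a finite filtration with sections $k_\mu\otimes U$, each of which is a summand of a finite sum of copies of $k_\mu$. Since $\Theta$ is exact, the case $i=1$ follows.

The module $B\otimes_SN$ is a projective $B$-lattice. The kernel of $B\otimes_SN\to N$ is a $B$-lattice, each of whose weights is strictly greater than some weight of $N$. By upper finiteness, iteration gives a finite resolution of $N$ by projective $B$-lattices, with all syzygies $B$-lattices. Dimension shifting now gives the vanishing for all $i\geq 1$.

Applying $\operatorname{Hom}_B(-,\Theta M)$ to this resolution gives an exact sequence
$$0\to\operatorname{Hom}_B(N,\Theta M)\to L^0\to\dots\to L^m\to0$$
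in which the $L^j$ are lattices. So the first term is a lattice. ∎

We have $\operatorname{Ext}^i_R(\operatorname{Ind}N,\operatorname{Ind}M)=\operatorname{Ext}^i_B(N,\operatorname{Ind}M)$. The long exact sequence for $0\to M\to\operatorname{Ind}M\to\Theta M\to0$ therefore shows that
$$\operatorname{Ext}^i_B(N,M)\to\operatorname{Ext}^i_R(\operatorname{Ind}N,\operatorname{Ind}M)$$
is onto for $i=1$ and bijective for $i\ge2$, for all $B$-lattices $N,M$. Conversely, by the same sequence, this property implies every (H$_\lambda$). Thus **$B$ is homological if and only if (H$_\lambda$) holds for all $\lambda$**.

**Lemma 3.2.** *Every $\Delta$-filtered $R$-module has a $B$-form.*

*Proof.* The module $\Delta_\mu\otimes U$ has the form $k_\mu\otimes U$. Suppose that $0\to X'\to X\to X''\to0$ is exact and that $X',X''$ have forms $N',N''$. Let $E\subseteq X$ be the preimage of $N''$. Since $X'/N'=\Theta N'$, the sequence of $B$-modules
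$$0\to X'/N'\to E/N'\to N''\to0$$
splits by Lemma 3.1. Let $N\subseteq E$ be the preimage of a complement to $X'/N'$. Then $0\to N'\to N\to N''\to0$ is exact, and $\operatorname{Ind}N\to X$ is bijective by the five lemma. ∎

**Lemma 3.3 (stabilisation).** *Let the poset of $R$ be finite, and let $X$ be a $\Delta$-filtered $R$-module. Put $F=\bigoplus_\nu(Re_\nu)^{m_\nu}$. If all $m_\nu$ are sufficiently large, then $X\oplus F$ has a $B$-form $N$ with the following property. For every $\nu$, each $B$-homomorphism $N\to\bar\Delta_\nu$ is a composite*
$$N\xrightarrow{\ \mathrm{pr}\ }F\xrightarrow{\ h\ }\Delta_\nu\longrightarrow\bar\Delta_\nu$$
*with $h$ an $R$-homomorphism.*

*Proof.* Choose a $B$-form $X_0$ of $X$. Each $k$-module $\operatorname{Hom}_B(X_0,\bar\Delta_\nu)$ is finitely generated by Lemma 3.1. Take any $m_\nu$ such that it has a generating list of length $m_\nu$, with zeros allowed. Write all these generators as
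$$g_i:X_0\to\bar\Delta_{\nu_i}.$$
Then $F=\bigoplus_iRe_{\nu_i}$, and $F_0=\bigoplus_iBe_{\nu_i}$ is a $B$-form of $F$.

The surjection $Re_\nu/Be_\nu=\Theta(Be_\nu)\to\bar\Delta_\nu$ has kernel $\Theta N_\nu$. By Lemma 3.1, each $g_i$ lifts to $Re_{\nu_i}/Be_{\nu_i}$. Together these lifts give a $B$-homomorphism $\varphi:X_0\to F/F_0$. Define
$$N=\{(x,f)\in X_0\oplus F:\ f+F_0=\varphi(x)\}.$$
There is an exact sequence $0\to F_0\to N\to X_0\to0$, so $N$ is a $B$-form of $X\oplus F$ by the five lemma. By construction, for $(x,f)\in N$,
$$g_i(x)=\text{the image of }f_i\text{ in }\bar\Delta_{\nu_i}.\tag{1}$$

Let $g:N\to\bar\Delta_\nu$ be a $B$-homomorphism. Lift to $\Delta_\nu$ its values on the generators $e_{\nu_i}$ of $F_0$. This defines an $R$-homomorphism $h_0:F\to\Delta_\nu$ whose reduction $\bar h_0$ agrees with $g$ on $F_0$.

The difference $g-\bar h_0\circ\mathrm{pr}$ factors through $X_0$. It is therefore a linear combination of those $g_i$ with $\nu_i=\nu$. By (1), each of these has the required form. ∎

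## 4. Proof of Theorem A

We use induction on the number of elements above $\lambda$ to construct $Q_\lambda$ and the $k$-submodules
$$e_\mu Be_\lambda\subseteq\operatorname{Hom}_A(Q_\mu,Q_\lambda),\qquad e_\lambda Ce_\mu\subseteq\operatorname{Hom}_A(Q_\lambda,Q_\mu)\qquad(\mu\ge\lambda).$$
The requirement at $\lambda$ is that $B$ and $C^{\rm op}$ be homological Borel subalgebras over $\{\mu\ge\lambda\}$.

This requirement consists of closure under products, the bijections in Definition 2.2, and the conditions (H$_\kappa$). Each nontrivial instance of these involves only weights lying above a single weight. So if the requirement holds at every element of an upper set, then $B$ and $C^{\rm op}$ are homological Borel subalgebras over that whole upper set.

Fix $\lambda$ and suppose that the construction has been made for all $\mu>\lambda$. Then
$$R=\bigoplus_{\mu,\nu>\lambda}\operatorname{Hom}_A(Q_\mu,Q_\nu)$$
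is a highest weight algebra over a finite poset, with homological Borel subalgebras $B\subseteq R$ and $C^{\rm op}\subseteq R^{\rm op}$. Put
$$X=\bigoplus_{\mu>\lambda}\operatorname{Hom}_A(Q_\mu,Ae_\lambda),\qquad Y=\bigoplus_{\mu>\lambda}\operatorname{Hom}_A(Ae_\lambda,Q_\mu).$$
By Lemma 2.4 and its opposite, these are $\Delta$-filtered left and right $R$-modules.

Choose integers $m_\nu$, for $\nu>\lambda$, large enough for Lemma 3.3 to apply both to $(R,B,X)$ and to $(R^{\rm op},C^{\rm op},Y)$. Set
$$Q_\lambda=Ae_\lambda\oplus\bigoplus_{\nu>\lambda}Q_\nu^{m_\nu}.$$
By induction, $Q_\lambda$ has the shape stated in the theorem.

Let $R'$ be the algebra of the family $(Q_\mu)_{\mu\ge\lambda}$. Its two new off-diagonal blocks are $X\oplus F$ and $Y\oplus F^\vee$, where
$$F=\bigoplus_\nu(Re_\nu)^{m_\nu},\qquad F^\vee=\bigoplus_\nu(e_\nu R)^{m_\nu}.$$
Their product into $R$ is
$$(x,f)\,(y,f')=xy+\sum_if_if'_i.\tag{2}$$

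Let $N\subseteq X\oplus F$ be the form given by Lemma 3.3. By Lemma 2.4, $B\oplus N\oplus ke_\lambda$ is a Borel subalgebra of $R'$.

Every $R$-homomorphism from $F$ to the standard $R$-module $\Delta_\nu$ is induced by $f\mapsto\sum f_if'_i$ for some $f'\in F^\vee e_\nu$. By (2), its composite with $\mathrm{pr}$ is right multiplication by $(0,f')\in e_\lambda R'e_\nu$. Thus Lemma 3.3 gives (H$_\lambda$). The conditions (H$_\mu$) for $\mu>\lambda$ are unchanged.

The same argument in $R'^{\rm op}$ extends $C$, using the same module $Q_\lambda$. This completes the induction, and Lemma 2.3(1) gives the Reedy decomposition.

Finally, suppose that $A$ has an anti-involution fixing the $e_\lambda$. Elements of the new algebra are matrices with entries in the spaces $e_\kappa Ae_\mu$. Transposing and applying the anti-involution to each entry defines an anti-involution $\tau$ that fixes the new idempotents. Then $\tau(B)^{\rm op}$ is a homological Borel subalgebra of the opposite algebra. By Lemma 2.3(1), we may replace $C$ by $\tau(B)$. ∎

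*Proof of the Corollary.* Parts (1) and (2) follow from Theorem A and the comparison in Section 2, with Reedy degree $\deg\lambda=|\{\mu:\mu>\lambda\}|$. For the converse in (1), Reedy algebras are quasi-hereditary [DS, CDK]. They are split because each simple module $L_\lambda$ has $\dim e_\lambda L_\lambda=1$.

For (3), take $P_\lambda=S_{\mathbb Z}(n,r)\xi_\lambda$, where $\xi_\lambda$ is the weight idempotent of a partition $\lambda$. These divided power modules have the required Weyl filtrations, and transposition fixes each $\xi_\lambda$. ∎

## 5. Proof of Theorem B

Put $\chi=(D')^{-1}(D-I)$.

**Necessity and regularity.** Let $B$ be homological. In the Grothendieck group of $B$ we have $[Be_\kappa]=\sum_\mu D'_{\kappa\mu}[k_\mu]$. The functor $\operatorname{Hom}_B(-,\bar\Delta_\nu)$ is exact, and its value on $Be_\kappa$ has dimension $(D-I)_{\kappa\nu}$. Hence
$$\chi_{\lambda\nu}=\dim\operatorname{Hom}_B(k_\lambda,\bar\Delta_\nu).\tag{3}$$
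For $\lambda\ne\nu$ there is an exact sequence
$$0\to\operatorname{Hom}_A(\Delta_\lambda,\Delta_\nu)\to\operatorname{Hom}_B(k_\lambda,\bar\Delta_\nu)\to\operatorname{Ext}^1_B(k_\lambda,k_\nu)\to\operatorname{Ext}^1_A(\Delta_\lambda,\Delta_\nu)\to0.\tag{4}$$
For $\lambda=\nu$, both Ext groups vanish, as do the entries of $\chi$ and $H-I$. So $\chi\ge H-I$, with equality exactly when $B$ is regular.

**Sufficiency.** We use the induction of Section 4, but must end each step with $Q_\lambda\cong Ae_\lambda$. Row $\lambda$ of $\chi$ and of $H$ depends only on $A_{\ge\lambda}$. So we may assume that $\lambda$ is the least weight and that $A_{>\lambda}$ has a homological Borel subalgebra $B$.

Consider modules $Q$ such that replacing $Ae_\lambda$ by $Q$, and keeping all other $Ae_\mu$, gives an admissible family. Let $A_Q$ be the algebra of this family. Call a pair $(Q,N)$ *good* if $N$ is a $B$-form of $\bigoplus_{\mu>\lambda}e_\mu Q$ and the resulting Borel subalgebra of $A_Q$ satisfies (H$_\lambda$).

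Good pairs exist by Section 4. If $(Q,N)$ is good and $\nu>\lambda$, then $(Q\oplus Ae_\nu,\,N\oplus Be_\nu)$ is good too, because a $B$-homomorphism $Be_\nu\to\bar\Delta_\mu$ is induced by an element of $e_\nu Ae_\mu$. Choose a good pair with $\dim Q$ minimal.

*Claim: for $A_Q$ and every $\nu>\lambda$, the injection in (4) is bijective.*

Suppose not. Then some $y\in e_\lambda A_Qe_\nu=\operatorname{Hom}_A(Q,Ae_\nu)$ has the property that the image of $Ny$ in $\Delta_\nu$ is exactly $ke_\nu$.

The map $N\to\Theta(Be_\nu)$ given by $x\mapsto xy$ then takes values in $\Theta N_\nu$. By Lemma 3.1 for $A_Q$, it is right multiplication by some $y'\in e_\lambda A_QN_\nu$. The element $y'$ has zero image in $\Delta_\nu$. After replacing $y$ by $y-y'$, we therefore have $Ny\subseteq Be_\nu$, and $xy=e_\nu$ for some $x\in e_\nu N$.

Consequently
$$Q=\ker y\oplus Ax,\qquad N=(N\cap\ker y)\oplus Bx,\qquad Ax\cong Ae_\nu .$$
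The first summand of $N$ is a $B$-form for the first summand of $Q$. It satisfies (H$_\lambda$): extend a homomorphism by zero on $Bx$, apply (H$_\lambda$) for $(Q,N)$, and restrict. So $(\ker y,\,N\cap\ker y)$ is good. This contradicts minimality and proves the claim.

For $\nu>\lambda$, define an additive function on projective $A$-modules by
$$\ell_\nu(P)=\dim\operatorname{Hom}_A(P,\Delta_\nu)-\sum_{\mu>\lambda}\dim(\Delta^\mu\otimes_AP)\,\chi_{\mu\nu}.$$
The equation $D'\chi=D-I$ gives
$$\ell_\nu(Ae_\kappa)=\delta_{\kappa\nu}\quad(\kappa>\lambda),\qquad \ell_\nu(Ae_\lambda)=\chi_{\lambda\nu}.$$
The same equation for $A_Q$, together with (3) and the claim, gives $\ell_\nu(Q)=H_{\lambda\nu}$.

By admissibility there is an isomorphism
$$Q\oplus\bigoplus_{\nu>\lambda}(Ae_\nu)^{a_\nu}\cong Ae_\lambda\oplus\bigoplus_{\nu>\lambda}(Ae_\nu)^{b_\nu}.$$
Applying $\ell_\nu$ gives $a_\nu-b_\nu=\chi_{\lambda\nu}-H_{\lambda\nu}$, which is nonnegative by hypothesis. By the Krull–Schmidt theorem,
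$$Ae_\lambda\cong Q\oplus\bigoplus_{\nu>\lambda}(Ae_\nu)^{a_\nu-b_\nu}.$$
So $Ae_\lambda$ belongs to a good pair, which completes the induction.

The last assertion of Theorem B follows by applying the first to $A^{\rm op}$ and using Lemma 2.3(1). ∎

To apply Theorem B across a Morita class, let $d,d'$ be the matrices $D,D'$ of the basic algebra, with indecomposable projectives $P_\mu$. If $Q_\kappa=\bigoplus_\mu P_\mu^{M_{\kappa\mu}}$ with $M$ unitriangular, then $D=Md$ and $D'=Md'$. The two conditions become linear in $M^{-1}$:
$$(d')^{-1}(d-M^{-1})\ge H-I,\qquad d^{-1}(d'-M^{-1})\ge H'-I.$$

**Example 5.1.** Take the path algebra of $1\to2\leftarrow3$ with the natural order, as in [RR]. In terms of matrix units, $d=H=I+E_{23}$ and $d'=H'=I+E_{12}$. The first condition is an equality only for $M=I+E_{13}$, and the second only for $M=I$. So the two halves cannot both be regular. Both inequalities hold for $M=I+E_{13}$.

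## 6. Proof of Theorem C

We first recall why Definition 2.2 covers every exact Borel subalgebra of a basic algebra; compare [K1, Theorem A].

**Lemma 6.1.** *Let $A$ be a basic quasi-hereditary algebra over an algebraically closed field, and let $B$ be an exact Borel subalgebra in König's sense. After conjugation, $B$ is a Borel subalgebra with respect to any prescribed complete set of primitive orthogonal idempotents. Moreover, $\operatorname{Ext}^1_A(\Delta_\lambda,L_\nu)$ is a direct summand of $\operatorname{Ext}^1_A(\Delta_\lambda,\Delta_\nu)$.*

*Proof.* The algebra $B$ has $|\Lambda|$ simple modules, while $A$ contains at most $|\Lambda|$ nonzero orthogonal idempotents. So $B$ is basic, and its primitive idempotents $e_\lambda$ are primitive in $A$. The labels agree because $Ae_\lambda$ maps onto $\operatorname{Ind}k_\lambda=\Delta_\lambda$. Complete sets of primitive orthogonal idempotents are conjugate.

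Exactness of induction gives
$$\operatorname{Tor}^B_i(\Delta^\lambda,k_\mu)=\operatorname{Tor}^A_i(\Delta^\lambda,\Delta_\mu).$$
By the orthogonality of standard and costandard modules, this is $k$ when $i=0$ and $\lambda=\mu$, and zero otherwise. Thus $\Delta^\lambda$ is the indecomposable projective right $B$-module at $\lambda$, and $e_\lambda B\to\Delta^\lambda$ is bijective.

Finally, the composite $k_\nu\to\Delta_\nu\to L_\nu$ is an isomorphism of $B$-modules. Apply the functor $\operatorname{Ext}^1_B(k_\lambda,-)$, which agrees with $\operatorname{Ext}^1_A(\Delta_\lambda,-)$ on $A$-modules. ∎

### Category $\mathcal O$

Let $W$ be the Weyl group. In this subsection $\le$ denotes the Bruhat order, which is opposite to the highest weight order. Let $T$ be the polynomial ring over $\mathbb C$ in the simple roots, placed in degree $2$. For a word in the simple reflections put
$$\langle s_1\cdots s_m\rangle=T\otimes_{T^{s_1}}T\otimes_{T^{s_2}}\cdots T\otimes_{T^{s_m}}\mathbb C,$$
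with $1\otimes\dots\otimes1$ in degree $-m$. This module has the basis $\alpha_{s_1}^{\epsilon_1}\otimes\dots\otimes\alpha_{s_m}^{\epsilon_m}\otimes1$ with $\epsilon_i\in\{0,1\}$.

We use the following standard consequences of Soergel's theory and the Kazhdan–Lusztig theorem [So, BGS].

- The basic algebra $A$ of the principal block is $\bigoplus\operatorname{Hom}_T(V_z,V_x)$, where the graded module $V_w$ is the intersection cohomology of the Schubert variety $X_w$. It has an anti-automorphism fixing the primitive idempotents.
- For $z\ne x$, the space $\operatorname{Hom}_T(V_z,V_x)$ lies in degrees $\ge1$.
- The module $\langle s_1\cdots s_m\rangle$ decomposes into shifts of the $V_w$ as the product $b_{s_1}\cdots b_{s_m}$ decomposes in the Kazhdan–Lusztig basis.
- Let $I(z,x)\subseteq\operatorname{Hom}_T(V_z,V_x)$ be the span of the maps that factor through some $V_w$ with $w<x$. Its codimension is $[\Delta_x:L_z]=P_{x,z}(1)$.

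By Lemmas 6.1 and 2.3 and the anti-automorphism, $A$ has an exact Borel subalgebra if and only if there are complements $C(z,x)$ to the spaces $I(z,x)$ that contain the identities and are closed under composition.

**All simple factors have rank at most two.** Here $P_{x,z}=1$ for all $x\le z$. So the Schubert varieties are rationally smooth, and $V_w=H^*(X_w)$ up to shift. For $x\le z$, let $C(z,x)$ be spanned by the restriction map, which is surjective. Otherwise put $C(z,x)=0$. These spaces are closed under composition.

The module $V_x$ is a quotient of the local coinvariant algebra, and $\dim V_w<\dim V_x$ for $w<x$. Hence every element of $I(z,x)$ has image in the radical of $V_x$. So $C(z,x)$ is a complement, and an exact Borel subalgebra exists.

**Some simple factor has rank at least three.** The Dynkin diagram then contains a subdiagram of type $A_3$, $B_3$ or $C_3$. Choose simple reflections $s,t,u$ with $m_{st}=3$, $m_{tu}\ge3$ and $m_{su}=2$.

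For a simple reflection $r$ with $wr>w$ one has $b_wb_r=b_{wr}+\sum_{v<w,\ vr<v}\mu(v,w)b_v$. This gives
$$\langle ts\rangle=V_{ts},\qquad\langle tsu\rangle=V_{tsu},\qquad\langle tst\rangle\cong V_{tst}\oplus V_t,\qquad\langle tsut\rangle=V_{tsut}.$$
For the last equality, the only $v<tsu$ with $vt<v$ is $t$, and $\mu(t,tsu)=0$ by parity.

Deleting a letter from a word, by multiplying the two adjacent tensor factors, is a homomorphism of degree one. Consider the deletions
$$\langle tsut\rangle\xrightarrow{a_1}\langle tsu\rangle\xrightarrow{c_1}\langle ts\rangle,\qquad\langle tsut\rangle\xrightarrow{a}\langle tst\rangle\xrightarrow{c}\langle ts\rangle .$$
We write $\circ$ for ordinary composition. Deletions commute, so $c_1\circ a_1=c\circ a$.

Let $\partial_t(f)=(f-tf)/\alpha_t$. The usual maps $\pi:\langle tst\rangle\to\langle t\rangle$ and $\iota:\langle t\rangle\to\langle tst\rangle$ of degree zero are
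$$\pi(f\otimes g\otimes h\otimes1)=f\,\partial_t(gh)\otimes1,$$
$$\iota(f\otimes1)=\tfrac12\,f\otimes(\alpha_s\otimes1+1\otimes\alpha_s)\otimes1.$$
The map $\iota$ is well defined because $\alpha_s\otimes1+1\otimes\alpha_s$ commutes with $T$ in $T\otimes_{T^s}T$. Since $\partial_t(\alpha_s)=-1$, we have $\pi\circ\iota=-1$. Thus $1+\iota\circ\pi$ is an idempotent with image $V_{tst}$.

Put $a_2=(1+\iota\circ\pi)\circ a:V_{tsut}\to V_{tst}$, and let $c_2:V_{tst}\to V_{ts}$ be the restriction of $c$. Then
$$c_2\circ a_2=c_1\circ a_1+\psi,\qquad\text{where }\psi=c\circ\iota\circ\pi\circ a.$$
The map $c_1\circ a_1$ is nonzero on $1\otimes1\otimes1\otimes1\otimes1$, whereas $\psi$ kills this element. Also
$$\psi(1\otimes\alpha_t\otimes1\otimes1\otimes1)=1\otimes\alpha_s\otimes1\ne0.$$
Hence $c_1\circ a_1$ and $c_2\circ a_2$ are linearly independent.

Suppose that the complements $C(z,x)$ exist. For $x<z$, the space $I(z,x)$ lies in degrees $\ge2$. So there are elements $\tilde a_i,\tilde c_i$ of the complements that differ from $a_i,c_i$ only by terms of degree $\ge2$.

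The two composites $\tilde c_i\circ\tilde a_i$ lie in $C(tsut,ts)$, and their degree two components are linearly independent. But $\dim C(tsut,ts)=P_{ts,tsut}(1)=1$, since the lengths differ by two. This contradiction proves Theorem C(1).

### Schur algebras

Put $q=p(p-1)$, $\lambda=(r/2,r/2)$ and $\nu=(r/2+q,\,r/2-q)$. By Lemma 6.1 it suffices to show
$$\operatorname{Ext}^1(\Delta_\lambda,L_\nu)\ne0,\qquad\operatorname{Ext}^1(\Delta_\lambda,\Delta_\nu)=0.$$

Partitions with at most two parts form an upper set, and $\Delta_\lambda$ has a resolution by projectives with labels $\ge\lambda$. So both groups can be computed over $S(2,r)$, and hence over $G=SL_2$. There they are $H^1(G,L(2q))$ and $H^1(G,\Delta(2q))$. See [J] for the standard facts used here.

The dual Weyl module of highest weight $2p-2$ gives a non-split sequence
$$0\to L(2p-2)\to\nabla(2p-2)\to k\to0.$$
Its Frobenius twist is still non-split, so $H^1(G,L(2q))\ne0$.

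The Weyl module $\Delta(2q)$ has a basis $v_0,\dots,v_{2q}$, with $v_j$ of weight $2q-2j$, on which the raising operator acts by $Ev_j=(2q-j+1)v_{j-1}$. Since $p\mid q$ and $q>p$,
$$Ev_q=v_{q-1},\qquad Ev_{q-p}=v_{q-p-1}.\tag{5}$$

Let $0\to\Delta(2q)\to M\to k\to0$ be an extension, and let $w\in M$ be a lift of $1$ of weight zero. By the first equation in (5), we can adjust $w$ so that $Ew=0$. Then $EE^{(p)}w=E^{(p)}Ew=0$. As $E^{(p)}w$ is a multiple of $v_{q-p}$, the second equation gives $E^{(p)}w=0$. For $m\ge2$ we have $E^{(p^m)}w=0$, because $p^m>q$.

These divided powers generate the hyperalgebra of the positive root subgroup. So $w$ is fixed by a Borel subgroup, and hence by $G$. The extension splits, and $H^1(G,\Delta(2q))=0$. This proves Theorem C(2). ∎
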